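# A reproducibility transition for Turing patterns on scale-free networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Activator-inhibitor systems on networks support many coexisting Turing patterns, and the one that appears depends on both the network and the initial noise. Simulations have suggested that large degree fluctuations make the outcome reproducible, an effect attributed to localization of the Laplacian eigenvectors. Here we solve this selection problem for the full nonlinear dynamics, in the limit where the diffusion coefficient $\epsilon$ is small and the unstable nodes are hubs. On power-law networks with exponent $2<\beta<3$, we find a sharp transition at noise amplitude $\epsilon^{\beta-2}$. For stronger noise, the hubs choose their final states as independent fair coins. For weaker noise, two bands of degrees freeze into states that do not depend on the noise, and we obtain the overlap between independent runs in closed form. For $\beta>3$ the overlap vanishes whenever the noise is a power of $\epsilon$. Localization does not determine the outcome: the overlap can take any value in $[0,1)$ while every unstable eigenvector sits on a single node. The results are proved for a class of kinetics that includes the Mimura-Murray model at every diffusion ratio above threshold.

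## I. Introduction

Diffusion can destabilize a uniform mixture of an activator and an inhibitor. This mechanism, due to Turing [1], is a standard explanation of spontaneous order in chemistry, development and ecology. Othmer and Scriven [2] carried it over to networks of cells, with Laplacian eigenvectors in place of plane waves. On large random networks, Nakao and Mikhailov [3] found that nodes split into activator-rich and activator-poor groups, and that many such patterns coexist.

Much is known about which patterns exist. The mean-field theory of Ref. [3] gives the branches available to a node of given degree, using fields measured in a simulation. Wolfrum [4] analyzed states with a single differentiated node, and numerical continuation has linked these to extended patterns [5]. Bifurcations on random graphs have been treated rigorously with graphons [6]. These works do not predict which branch a node reaches from a random perturbation.

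That question was taken up by Mimar *et al.* [7]. In their simulations, a power-law network with exponent $2.1$ gave nearly the same pattern in different runs. The link to topology weakened at exponent $3.1$ and disappeared on Erdős-Rényi networks. They proposed the inverse participation ratio (IPR) of the unstable eigenvectors as the measure of this effect. Related studies connect localization to degree heterogeneity [8], pattern diversity to the Laplacian spectrum [9], and instabilities to individual nodes [10]. All rest on linear theory and simulation. In continuous media, the fastest modes are known rigorously to dominate while the perturbation is small [11], but this stage ends before the final pattern is chosen. To our knowledge, no law for the selected pattern on a random network has been derived.

Here we derive such a law when the unstable degrees lie in the tail of the degree distribution. The fastest-growing hubs differentiate first, with random signs. Because the kinetics are asymmetric, their effects on a common neighbor do not cancel, and they bias the slower hubs. Comparing this bias with the noise gives a critical noise amplitude and sharp edges between random and frozen degrees. In this regime, the contrast observed in Ref. [7] becomes a dichotomy at $\beta=3$, while the IPR criterion fails. The proofs are in the appendices.

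## II. Reaction-diffusion model and final states on networks

Consider an undirected network of $N$ nodes with adjacency matrix $A$, degrees $k_i=\sum_jA_{ij}$ and Laplacian $L_{ij}=A_{ij}-k_i\delta_{ij}$. Multiple edges are allowed, and a self-loop counts twice. The deviation $x_i=(u_i-u_0,v_i-v_0)$ from the uniform state obeys

$$
\dot x_i=F(x_i)+\epsilon D\sum_jL_{ij}x_j,\qquad D=\mathrm{diag}(1,\sigma).\tag{1}
$$

Here $F(x)=Jx+Q(x)$ is smooth, $J$ is stable and $Q(x)=O(|x|^2)$. Our main example is the Mimura-Murray model [12] with the parameters of Refs. [3,7],

$$
F=\left(\Big[\frac{35+16u-u^2}{9}-v\Big]u,\ \Big[u-1-\frac{2v}{5}\Big]v\right),\qquad (u_0,v_0)=(5,10).\tag{2}
$$

The initial state is $x_i(0)=\delta\,\xi_i$. The $\xi_i$ are independent and identically distributed, with a bounded, compactly supported density that is even under $\xi\to-\xi$.

Following Ref. [3], we introduce $\kappa_i=\epsilon k_i$ and a local field $b_i$:

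$$
\dot x_i=M(\kappa_i)x_i+Q(x_i)+b_i,\qquad M(\kappa)=J-\kappa D,\qquad b_i=\epsilon D\sum_jA_{ij}x_j.\tag{3}
$$

Let $\lambda(\kappa)$ be the largest real part of an eigenvalue of $M(\kappa)$. The trace of $M$ is negative and its determinant is quadratic in $\kappa$. Above the Turing threshold, therefore, $\lambda>0$ exactly on an interval $(\kappa_-,\kappa_+)$, which we call the *window*. There $\lambda$ is a simple eigenvalue, with right eigenvector $r=(1,r_v)$ and left eigenvector $\ell$, normalized by $\ell\cdot r=1$. Since $\det[M(\kappa)-\lambda]$ is quadratic in $\kappa$, each positive growth rate occurs at most twice. The maximum $\lambda_*$ is thus attained at a single point $\kappa_*$.

We call a node a *hub* if $\kappa_i$ lies in the window, and denote the set of hubs by $\mathcal H$. We write $\lambda_i=\lambda(\kappa_i)$ and, for a hub, $\zeta_i=\ell(\kappa_i)\cdot\xi_i$.

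Clamping the neighbors of a node at the uniform state gives Wolfrum's equation [4],

$$
\dot z=M(\kappa)z+Q(z).\tag{4}
$$

In the window, its origin is a saddle. We assume three properties of the kinetics.

- **(K1)** The origin is interior to a closed rectangle $\mathcal R$ on whose boundary $F$ never points outward. Diffusion does not point outward either, so solutions of Eqs. (1) and (4) stay in $\mathcal R$.
- **(K2)** Throughout the window, the unstable branches that leave the saddle along $\pm r$ end at distinct hyperbolic sinks $x_\pm(\kappa)$, which are continuous in $\kappa$.
- **(K3)** At $\kappa_*$ these branches are not mirror images. That is, $\psi_++\psi_-\not\equiv0$, where $\psi_\pm$ are the solutions with $\psi_\pm(t)=\pm e^{\lambda_*t}r+O(e^{2\lambda_*t})$ as $t\to-\infty$.

Appendix A proves all three for Eq. (2), for every $\sigma$ above the threshold $\sigma_c\approx15.5$. It also shows that $x_+$ is activator-rich and $x_-$ is activator-poor.

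We set $s_i=\pm1$ if hub $i$ is closer to $x_\pm(\kappa_i)$ than to $x_\mp(\kappa_i)$ at all large times, and $s_i=0$ otherwise. Reproducibility is measured by an overlap of Edwards-Anderson type [13] between two independent runs on the same network,

$$
q_N=\frac1{|\mathcal H|}\sum_{i\in\mathcal H}s_is_i'.\tag{5}
$$

We study the limit

$$
K=1/\epsilon\to\infty,\qquad \delta\to0,\qquad \frac{\ln\delta}{\ln\epsilon}\to a\in[0,\infty),\tag{6}
$$

with $t\to\infty$ taken first. Whenever we assert a value of $s_i$, we also prove that $\limsup_{t\to\infty}|x_i(t)-x_{s_i}(\kappa_i)|$ vanishes in this limit.

Statements about single hubs hold uniformly for $\kappa_i$ in compact subsets of the stated range. The abbreviation w.h.p. means with probability tending to one. The symbols $C$ and $c$ denote positive constants that may change from line to line, and $X\lesssim Y$ means $X\le(\ln K)^CY$.

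## III. Local fields and branch selection

A hub is a planar system that starts near a saddle and is driven by $b_i$. Appendix B shows that, if the field stays small, the hub ends at the sink given by the sign of

$$
Z_i=\delta\zeta_i+\int_0^\infty e^{-\lambda_it}\,\ell(\kappa_i)\cdot b_i(t)\,dt,\tag{7}
$$

unless the contributions to $Z_i$ nearly cancel. Reductions of hubs to weakly driven systems also appear in the theory of coupled maps [14]. Here the field must be controlled for all time, including after other hubs have saturated. The relevant network parameter is a truncated mean degree of the neighbors,

$$
\eta_i=\frac1{K+k_i}\sum_jA_{ij}\min(\kappa_j,1),\qquad \eta=\max_i\eta_i.\tag{8}
$$

**Result 1.** *Consider any networks with $\eta\lesssim K^{-\chi}$ for some $\chi>0$.*

*(i) In every run, each node whose $\kappa_i$ is bounded away from the window satisfies $|x_i(t)|\le C(\delta+\eta)$ for all $t$.*

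*(ii) A hub with $\max_jA_{ij}=o(K)$ has $s_i=\operatorname{sgn}\zeta_i$ w.h.p. if*

$$
a\,(1-\lambda_i/\lambda_*)<\chi.\tag{9}
$$

By part (i), the degrees fix which nodes can differentiate. This alone makes different runs look alike when hubs are rare. The overlap (5) tests the stronger property that those nodes reach the same states. By part (ii), the fastest hubs always follow their own noise.

## IV. Analytical results

### A. Limiting cases

We begin with a hub that is far from all comparable nodes.

**Result 2.** *Fix $c_0>0$ and an integer $n$ with $(n-1)c_0>a$. Suppose hub $i$ has no self-loop, and every other node within distance $n$ of it has degree at most $K^{1-c_0}$. Then $s_i=\operatorname{sgn}\zeta_i$ w.h.p., whatever the rest of the network is.*

The star graph is an example. Its only unstable eigenvector is proportional to $(N-1,-1,\dots,-1)$, with an IPR that tends to one. It serves in Ref. [7] as the case fully determined by topology. Topology does single out the center, but the state that the center reaches is a fair coin.

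### B. Dynamics on power-law networks

We draw independent degrees from $p_k\propto k^{-\beta}$, $k\ge k_{\min}\ge1$, with $\beta>2$. The stubs are paired uniformly at random, as in the configuration model [15], after adding one if their total is odd. We take

$$
K=N^\theta,\qquad 0<\theta<\frac1{\beta-1},\tag{10}
$$

so that the number of hubs diverges.

For $\beta>3$, almost every hub satisfies the hypothesis of Result 2. For $2<\beta<3$, a hub has about $K^{3-\beta}$ edges to other hubs, and the following properties hold w.h.p. with $\chi=\beta-2$. Both statements are proved in Appendix E.

- **(N1)** For all nodes $i$ and all $1\le k\le K$, we have $\sum_jA_{ij}\min(k_j/k,1)\lesssim(K+k_i)k^{-\chi}$. In particular, $\eta\lesssim K^{-\chi}$.
- **(N2)** Each hub has $\gtrsim K^{1-\chi}$ edges to nodes with $|\kappa_j-\kappa_*|\le1/\ln K$.
- **(N3)** For all pairs, $A_{ij}\le K^{-c}(K+k_i)$, and for pairs of hubs, $A_{ij}\le K^{1-\chi-c}$. This is automatic for simple graphs.

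The combined effect of many fast neighbors is described by

$$
S(\kappa)=\ell(\kappa)\cdot D\,m(\lambda(\kappa)),\qquad m(\lambda)=\int_{-\infty}^{\infty}e^{-\lambda t}\,[\psi_+(t)+\psi_-(t)]\,dt.\tag{11}
$$

This function depends only on the kinetics and on $\sigma$. Its zeros are isolated (Appendix D).

**Result 3.** *Let $a>0$, and consider any networks with $N\le K^C$ that satisfy (N1)-(N3) for some $0<\chi<1$. A hub with $\kappa_i\ne\kappa_*$ and $S(\kappa_i)\ne0$ has, w.h.p.,*

$$
s_i=\operatorname{sgn}\big[\delta\zeta_i+\gamma_i\,S(\kappa_i)\,W_i\big],\tag{12}
$$

*where*

$$
\gamma_i=\tfrac12\,\mathbb E\,|\ell(\kappa_*)\cdot\xi|^{\lambda_i/\lambda_*},\qquad W_i=\epsilon\sum_{j\in\mathcal H}A_{ij}\,\delta^{\lambda_i/\lambda_j}.\tag{13}
$$

*Moreover, $W_i$ equals $\epsilon^\chi\delta^{\lambda_i/\lambda_*}$ up to powers of $\ln K$.*

The second term in Eq. (12) is a bias that is the same in every run. In its size, $\epsilon^\chi$ is the fraction of neighbors that are hubs. The factor $\delta^{\lambda_i/\lambda_*}=e^{-\lambda_iT}$ accounts for the delay $T=\lambda_*^{-1}\ln(1/\delta)$ before the fastest of them saturate.

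Competition between noise and a weak bias is familiar from chiral symmetry breaking [16], and powers given by ratios of eigenvalues arise in noisy heteroclinic networks [17]. In the present case the instability generates its own bias.

### C. Interplay between noise, diffusion and topology

The bias dominates when inequality (9) is reversed. This can happen only if $a>\chi$. In that case, define $\kappa_e^-<\kappa_e^+$ as the roots of the quadratic equation

$$
\det[M(\kappa)-\lambda_e]=0,\qquad \lambda_e=\lambda_*\Big(1-\frac{\beta-2}{a}\Big).\tag{14}
$$

We can now state the main result.

**Result 4.** *On the power-law networks above, the following rules hold for all but a fraction of the hubs that vanishes in probability.*

*(i) If $\beta>3$, or if $2<\beta<3$ and $a\le\beta-2$, then $s_i=\operatorname{sgn}\zeta_i$. Consequently $q_N\to0$ in probability.*

*(ii) If $2<\beta<3$ and $a>\beta-2$, then $s_i=\operatorname{sgn}\zeta_i$ for $\kappa_e^-<\kappa_i<\kappa_e^+$, and $s_i=\operatorname{sgn}S(\kappa_i)$ in the rest of the window. Consequently $q_N$ converges in probability to*

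$$
q=1-\frac{(\kappa_e^-)^{1-\beta}-(\kappa_e^+)^{1-\beta}}{\kappa_-^{1-\beta}-\kappa_+^{1-\beta}}.\tag{15}
$$

As the noise falls below $\epsilon^{\beta-2}$, two frozen bands grow inward from the ends of the window. The overlap rises continuously from zero and tends to one as $a\to\infty$. The state of a frozen hub depends on its degree alone. The ratio $\sigma$ moves the edges of the bands, but it does not change the critical exponent $a=\beta-2$.

For the Mimura-Murray model, Eq. (14) reads

$$
\Big(\frac{10}3-\kappa-\lambda_e\Big)(4+\sigma\kappa+\lambda_e)=50,\qquad \lambda_*=\frac{4+10\sigma/3-2\sqrt{50\sigma}}{\sigma-1}.\tag{16}
$$

The discriminant vanishes linearly at $\lambda_e=\lambda_*$. As $\sigma\downarrow\sigma_c$ the window shrinks to a point, and Eq. (15) reduces to

$$
q=1-\sqrt{(\beta-2)/a}.\tag{17}
$$

For this model we also prove $S(\kappa_*)<0$, so frozen hubs of nearly optimal degree become activator-poor.

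The values $\epsilon=0.11$ and $\delta=0.1$ used in Ref. [7] correspond to $a\approx1$. At their ratio $\sigma=17$, Result 4 gives $q\approx0.7$ for $\beta=2.1$ and $q=0$ for $\beta=3.1$. This matches the reported trend, although $K\approx9$ is too small for a quantitative comparison.

### D. Averaged patterns and eigenvector localization

Averaged over runs, a frozen hub sits at one sink, whereas a random hub sits at the midpoint $(x_++x_-)/2$. We now ask whether the IPR, $P(\phi)=\sum_j\phi_j^4$ for a unit vector $\phi$, detects this difference. An eigenvector with $L\phi=\Lambda\phi$ is unstable when $-\epsilon\Lambda$ lies in the window.

**Result 5.** *Let $\beta>2$, and let $\theta$ in Eq. (10) be sufficiently close to $1/(\beta-1)$. Then unstable eigenvectors exist w.h.p., and the smallest of their IPRs tends to one in probability.*

On these networks, Result 4 gives $q=0$ when $\beta>3$. When $\beta<3$, it gives every value in $[0,1)$ as $a$ varies. Even perfect localization therefore leaves the overlap undetermined.

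Asymmetry of the kinetics, on the other hand, is necessary. If $F$ is odd, reversing all the initial perturbations reverses every $s_i$, so the mean overlap is zero on any network.

## V. Discussion

Topology controls a Turing pattern at two levels. The degrees determine which nodes differentiate, and the contacts between hubs determine whether their states are reproducible. A hub has many hub neighbors when the degree variance diverges as a power of $N$. Averaging over these neighbors turns their random choices into a deterministic field. This explains the role of degree fluctuations found in Ref. [7], and shows that the noise amplitude is an equally important parameter.

Result 3 uses only conditions (N1)-(N3), so it also applies to clustered or correlated networks that satisfy them. In the ecological and social applications considered in Ref. [7], it implies that the sites that destabilize first are the least predictable. It also implies that removing links between hubs can make a pattern less reproducible, even if all degrees are preserved.

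The results are asymptotic, and the logarithms in the estimates suggest that finite networks approach the limit slowly. We show that hubs remain forever in a shrinking neighborhood of the selected sink, but not that the whole network converges to an exact equilibrium. We do not treat the marginal exponent $\beta=3$, or noise smaller than every power of $\epsilon$. Nor do we treat windows that contain a finite fraction of the nodes, as in the Erdős-Rényi and $\sigma=55$ simulations of Ref. [7]. There the local fields are of order one, and the selection problem remains open.

## Appendix A: Phase portrait of the Mimura-Murray model

Let $p(u)=(35+16u-u^2)/9$. The rectangle $0\le u\le18$, $0\le v\le43$ satisfies (K1), because $p(18)<0$ and $17<2\cdot43/5$.

Put $w=\sigma\kappa$. The Jacobian is

$$
J=\begin{pmatrix}10/3&-5\\10&-4\end{pmatrix},
$$

so the window is given by $(10/3-\kappa)(4+w)>50$. This forces $w>11$. With $\alpha=4+w+\lambda>15$, we have $r=(1,10/\alpha)$, and $\ell$ is a positive multiple of $(1,-5/\alpha)$. At $\kappa_*$, the condition $\lambda'=-\ell\cdot Dr=0$ gives $\alpha^2=50\sigma$. Combined with $(10/3-\kappa-\lambda)\alpha=50$, this yields $\lambda_*$ in Eq. (16).

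Equation (4) takes the form $\dot u=u\Phi$, $\dot v=v\Gamma$, with

$$
\Phi=p(u)-v-\kappa+\frac{5\kappa}u,\qquad \Gamma=u-1-\frac{2v}5-w+\frac{10w}v.
$$

The flow points strictly inward on the axes. Orbits therefore remain in a compact part of the open quadrant.

*Closed orbits.* The vector field divided by $uv$ has divergence $(u\Phi_u+v\Gamma_v)/(uv)$, and

$$
u\Phi_u+v\Gamma_v=up'(u)-\frac{5\kappa}u-\frac{2v}5-\frac{10w}v\le\frac{32}9-4\sqrt w<0.\tag{A1}
$$

Dulac's criterion excludes periodic orbits and homoclinic loops. At an equilibrium, expression (A1) is also the trace of the Jacobian.

*Equilibria.* The nullcline $\Gamma=0$ is the increasing curve

$$
v=V(u)=\tfrac54\big(h+\sqrt{h^2+16w}\big),\qquad h=u-1-w.
$$

Equilibria are the zeros of $G(u)=\Phi(u,V(u))$. The Jacobian determinant there is $uv\Gamma_vG'$, whose sign is opposite to that of $G'$. In particular, $G'(5)>0$. For $u\le8$ we have $h<0$, so

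$$
G'''=-\frac{30\kappa}{u^4}+\frac{60wh}{(h^2+16w)^{5/2}}<0.
$$

Thus $G'$ is strictly concave on $(0,8]$. It tends to $-\infty$ at $0$, and it is negative for $u\ge8$ because $p'\le0$ there. Hence $G'$ has exactly two zeros, one on each side of $5$. Since $G(0^+)=+\infty$ and $G(\infty)=-\infty$, there are exactly three equilibria, $u_-<5<u_+$. The outer two have $G'<0$, so they are hyperbolic sinks and depend smoothly on $\kappa$.

*Unstable branches.* By the Poincaré-Bendixson theorem, each branch ends at a sink. The branch along $+r$ starts in $v>10$. On the line $v=10$ we have $\dot v=10(u-5)$, so a first return to this line would occur at some $u<5$. The branch and a segment of the line would then bound a region with positive outward flux, contradicting Eq. (A1). This branch therefore ends at the sink with $v>10$, which is $u_+$. The same argument sends the other branch to $u_-$. This proves (K2).

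*Asymmetry.* At $\kappa_*$, the components $(\tilde u,\tilde v)$ of either branch satisfy

$$
\tilde u=\frac d{dt}\ln\Big(1+\frac{\tilde v}{10}\Big)+\frac{2\tilde v}5+\frac{w\tilde v}{10+\tilde v}.
$$

Sum this identity over the two branches. Each summed term is $O(e^{2\lambda_*t})$ as $t\to-\infty$ and bounded as $t\to\infty$. We may therefore multiply by $e^{-\lambda_*t}$, integrate, and integrate the derivative by parts. Both $\ln(1+\tilde v/10)$ and $\tilde v/(10+\tilde v)$ are less than $\tilde v/10$ when $\tilde v\ne0$. Hence

$$
m_u(\lambda_*)<\frac{\lambda_*+4+w}{10}\,m_v(\lambda_*)=\frac\alpha{10}\,m_v(\lambda_*).
$$

Since $\alpha^2=50\sigma$, the vector $D\ell$ is a positive multiple of $(1,-\alpha/10)$. Thus $S(\kappa_*)<0$, which implies (K3).

## Appendix B: A weakly driven node

Let $x(t)\in\mathcal R$ solve $\dot x=M(\kappa)x+Q(x)+b(t)$.

Near the closed window, the eigenvalues of $M$ are real and separated. Away from it, $\|e^{Mt}\|\le Ce^{-c(1+\kappa)t}$. This follows from compactness for bounded $\kappa$, and from the symmetric part of $M$ for large $\kappa$. Consequently $\|e^{Mt}\|\le Ce^{\mu t}$ whenever $\mu\ge\max(\lambda(\kappa),\mu_0)$, for any fixed $\mu_0>0$.

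**Lemma 1.** *For such $\mu$,*

$$
|x(t)|\le Ce^{\mu t}\Big[|x(0)|+\int_0^te^{-\mu s}|b(s)|\,ds\Big].\tag{B1}
$$

*If $\kappa$ is bounded away from the window, then also*

$$
|x(t)|\le C\Big[|x(0)|+\frac{\sup_{s\le t}|b(s)|}{1+\kappa}\Big].\tag{B2}
$$

*Proof.* Fix $t$, and let $R$ be the right-hand side without the factor $C$. For $s\le t$, put $Y(s)=\max_{s'\le s}e^{\mu(t-s')}|x(s')|$ in the first case and $Y(s)=\max_{s'\le s}|x(s')|$ in the second. Variation of constants gives $Y\le CR+CY^2$, with $Y(0)\le R$. If $R$ is below a small constant, continuity gives $Y\le2CR$. Otherwise the claim holds because $\mathcal R$ is bounded. ∎

For $\kappa$ in a compact part of the window, write $\lambda=\lambda(\kappa)$ and define

$$
Z=\ell\cdot\Big[x(0)+\int_0^\infty e^{-\lambda t}b\,dt\Big],\qquad B=|x(0)|+\int_0^\infty e^{-\lambda t}|b|\,dt,\qquad \nu=|x(0)|+\sup_t|b|.
$$

**Lemma 2.** *If $\nu$ is sufficiently small and $|Z|\ge\nu^{1/4}B>0$, then*

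$$
\limsup_{t\to\infty}|x(t)-x_{\operatorname{sgn}Z}(\kappa)|\le C\nu.
$$

*Proof.* Take $Z>0$; the other case is the same. Since $B\le C\nu$, there is a $\tau>0$ with $Be^{\lambda\tau}=\nu^{1/2}$. By Eq. (B1), $|x(t)|\le CBe^{\lambda t}$, so the nonlinear term contributes $O(B^2e^{2\lambda\tau})=O(\nu)$ to $x(\tau)$. The stable component of the linear terms is $O(\nu)$, and so is $e^{\lambda\tau}\int_\tau^\infty e^{-\lambda t}|b|\,dt$. Therefore

$$
x(\tau)=Ze^{\lambda\tau}r+O(\nu),\qquad \nu^{3/4}\le Ze^{\lambda\tau}\le C\nu^{1/2}.
$$

Let $y_1=\ell\cdot x$, and let $y_2$ be the stable coordinate. For a small constant $y_0$, the point $x(\tau)$ lies in the cone

$$
|y_2|\le y_1,\qquad \nu^{3/4}/2\le y_1\le y_0.
$$

In this cone, the nonlinear and driving terms are $O(y_1^2+\nu)$, which is a small multiple of $y_1$. Thus $\lambda y_1/2\le\dot y_1\le2\lambda y_1$, and $|y_2|$ decreases on the sides $|y_2|=y_1$. The solution leaves through $y_1=y_0$, after spending a time of at least $c\ln(1/\nu)$ in the cone.

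Suppose the lemma fails along a sequence with $\nu\to0$, and shift each exit time to zero. A subsequence has convergent $\kappa$ and converges, locally uniformly in time, to a solution of Eq. (4). The limit satisfies $y_1(0)=y_0$ and $|y_2|\le y_1\le y_0e^{\lambda t/2}$ for $t\le0$. It is therefore the unstable branch along $+r$, and it tends to $x_+$.

The driven solutions consequently enter any fixed neighborhood of $x_+$. Near this sink, a quadratic Lyapunov function $U$ obeys $\dot U\le-cU+C\nu^2$, with constants that are uniform in $\kappa$. This traps the solutions and gives the stated bound, a contradiction. ∎

## Appendix C: Bounds on the local fields

Let $X_i(t)$ be $\delta$ plus the maximum of $|x_l(s)|$ over $s\le t$ and over nodes $l$ within distance two of $i$.

Consider a neighbor $j$ of $i$ with $\kappa_j\le1$. Treat its whole diffusion term as a driving force, of size at most $C\kappa_jX_i$. Equation (B2) at $\kappa=0$ gives $|x_j|\le C(\delta+\kappa_jX_i)$. Variation of constants then gives

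$$
|x_j(t)-\delta e^{Jt}\xi_j|\le C\big[\delta^2+\min(\kappa_j,1)X_i(t)\big].
$$

For $\kappa_j>1$ this bound is trivial. Summing over neighbors, we obtain

$$
|b_i(t)|\le C(1+\kappa_i)\big[\delta\omega_i+\eta_iX_i(t)\big],\qquad \omega_i=\delta+\frac{\big|\sum_jA_{ij}\xi_j\big|}{K+k_i}.\tag{C1}
$$

We always have $\omega_i\le C$. For a hub with $\max_jA_{ij}=o(K)$, Chebyshev's inequality gives $\omega_i\to0$ in probability.

*Proof of Result 1.* Define

$$
T=\frac{\ln(1/\delta)}{\lambda_*}=O(\ln K),\qquad \rho(t)=\min(1,\delta e^{\lambda_*t}),\qquad \Delta_i=\delta^{\lambda_i/\lambda_*}.
$$

Let $Y=\max_i\max_{t\le T}e^{-\lambda_*t}X_i(t)$. Insert Eq. (C1) into Eq. (B1), with $\mu=\lambda_*$, when $\kappa_i\le2\kappa_+$. Insert it into Eq. (B2) otherwise. This gives $Y\le C\delta+C\eta TY$. Since $\eta T\to0$, we get $Y\le C\delta$. After time $T$ we use the boundedness of $\mathcal R$. Thus, for all nodes and all times,

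$$
|x_i(t)|\le C\rho(t),\qquad |b_i(t)|\le C(1+\kappa_i)\big[\delta\omega_i+\eta\rho(t)\big].\tag{C2}
$$

Part (i) now follows from Eq. (B2). For a hub,

$$
\int_0^\infty e^{-\lambda_it}|b_i|\,dt\le C(\delta\omega_i+\eta T\Delta_i).\tag{C3}
$$

Under condition (9), this is $o(\delta)$ in probability. Then $Z_i=\delta[\zeta_i+o(1)]$, while $B\le C\delta$ and $\nu\to0$. Since $\zeta_i$ has a bounded density, Lemma 2 applies w.h.p. and gives part (ii). ∎

*Proof of Result 2.* Let $R_0(t)=\max_{s\le t}|x_i(s)|$. Let $R_d(t)$ be the corresponding maximum over nodes at distances $1,\dots,d$ from $i$. For $1\le d\le n$, Eq. (B2) gives

$$
R_d\le C\delta+CK^{-c_0}(R_0+R_{d+1}).
$$

Iterate from $d=2$ to $n$, using $R_{n+1}\le C$ and $K^{-(n-1)c_0}\le\delta$. This yields $X_i\le C(\delta+R_0)$. Also $\eta_i\le K^{-c_0}$, so Eq. (C1) gives

$$
|b_i|\le C\delta\omega_i+CK^{-c_0}(\delta+R_0).
$$

Put $T_i=\lambda_i^{-1}\ln(1/\delta)$ and $Y=\max_{t\le T_i}e^{-\lambda_it}R_0(t)$. Equation (B1) with $\mu=\lambda_i$ gives $Y\le C\delta+CK^{-c_0}T_iY$. Hence $R_0(t)\le C\min(1,\delta e^{\lambda_it})$ for all $t$, and

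$$
\int_0^\infty e^{-\lambda_it}|b_i|\,dt\le C\delta\,(\omega_i+K^{-c_0}T_i).
$$

Since $A_{ij}\le k_j\le K^{1-c_0}$ for every neighbor, this is $o(\delta)$ in probability. Lemma 2 concludes the proof as before. ∎

## Appendix D: The selection rule

*Zeros of $S$.* The sum $\psi_++\psi_-$ is bounded, and is $O(e^{2\lambda_*t})$ as $t\to-\infty$. Thus $m$ is analytic for $0<\operatorname{Re}\lambda<2\lambda_*$, and $S$ is analytic in the window.

Each $\lambda\in(0,\lambda_*)$ occurs at two values of $\kappa$. The two left eigenvectors are linearly independent, since a common one would satisfy $D\ell=0$. If $S$ vanished identically, so would $m$. Uniqueness of the Laplace transform would then contradict (K3). The zeros of $S$ are therefore isolated.

*Proof of Result 3.* Fix the hub $i$, and write $\hat y=\int_0^\infty e^{-\lambda_it}y(t)\,dt$ for any function $y$. Since $a>0$ and $\lambda_i\le\lambda_*-c$, we have $\hat\rho\le C\Delta_i$ and $\delta\le K^{-c}\Delta_i$. The neighbors counted in (N2) have $\delta^{\lambda_i/\lambda_j}\ge c\Delta_i$. Together with (N1), this gives

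$$
K^{-\chi}\Delta_i\lesssim W_i\lesssim K^{-\chi}\Delta_i.\tag{D1}
$$

We use Hoeffding's inequality [18]: a sum of independent real terms, bounded in modulus by $w_j$, deviates from its mean by more than $y$ with probability at most $2\exp(-y^2/2\sum_jw_j^2)$. With (N3) and a union bound, it gives $\omega:=\max_j\omega_j\le K^{-c}$ w.h.p. We now evaluate $\hat b_i=\epsilon D\sum_jA_{ij}\hat x_j$.

*Step 1: neighbors of low degree.* Call $j$ light if $\kappa_j<\kappa_-/2$, and heavy otherwise. The heavy neighbors have total weight $\epsilon\sum_{\rm heavy}A_{ij}\le C\eta$.

For a light node, Eq. (C2) bounds $|b_j|$ by both $C\kappa_j\rho$ and $C(\delta\omega+\eta\rho)$. Equation (B2), followed by variation of constants with $e^{Jt}$, gives

$$
|x_j-\delta e^{Jt}\xi_j|\le C\big[\delta\omega+\delta\kappa_j+\min(\kappa_j,\eta)\rho\big].
$$

Take $k=K^{1-\chi/2}$ in (N1). Since $\eta\le k/K$,

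$$
\epsilon\sum_jA_{ij}\min(\kappa_j,\eta)\lesssim\frac{k^{1-\chi}}K=K^{-\chi-\chi(1-\chi)/2}.
$$

Furthermore, $\epsilon\sum_{\rm light}A_{ij}\kappa_j\le C\eta$ and $|\epsilon\sum_{\rm light}A_{ij}\xi_j|\le C(\omega+\eta)$. By Eq. (D1), the light neighbors contribute $o(\delta+W_i)$ to $\hat b_i$.

*Step 2: decoupling the heavy neighbors.* Let $z_j$ solve Eq. (4) with $\kappa=\kappa_j$ and $z_j(0)=\delta\xi_j$. These functions are independent, and $|z_j|\le C\rho$ by Eq. (B1).

If $\kappa_j>2\kappa_+$, Eq. (B2) gives $|x_j|+|z_j|\le C(\delta+\eta\rho)$. Otherwise we have $|b_j|\le K^{-c}\rho$ and $|Q(x_j)-Q(z_j)|\le C\rho\,|x_j-z_j|$. The function $E(t)=e^{-\lambda_*t}|x_j-z_j|$ then satisfies

$$
E(t)\le CK^{-c}T\delta+C\int_0^t\rho(s)E(s)\,ds.
$$

Since $\int_0^t\rho\,ds\le C+(t-T)_+$, Gronwall's inequality gives

$$
|x_j-z_j|\le CK^{-c}\,T\rho(t)\,e^{C(t-T)_+}.
$$

Use this bound up to time $T+c'\ln K$, with $c'$ small. Later times contribute at most $C\Delta_iK^{-c'\lambda_i}$ to the transform. In both cases, $|\hat x_j-\hat z_j|\le K^{-c}\Delta_i$. Replacing $x_j$ by $z_j$ for all heavy neighbors thus changes $\hat b_i$ by $o(W_i)$.

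*Step 3: only the fastest neighbors matter.* Put $\mu=\lambda_*-(\ln K)^{-1/2}$, and call $j$ fast if $\lambda_j\ge\mu$. For the other heavy nodes, Eq. (B1) gives $|z_j|\le C\min(1,\delta e^{\mu t})$. Hence

$$
|\hat z_j|\le C\delta^{\lambda_i/\mu}\le C\Delta_i\,e^{-c\sqrt{\ln K}}.
$$

These nodes contribute $o(W_i)$ both to $\hat b_i$ and to the sum that defines $W_i$.

*Step 4: averaging over the fast neighbors.* Fast nodes have $\kappa_j\to\kappa_*$ uniformly. Put $T_j=\lambda_j^{-1}\ln(1/\delta)$ and $\tilde z_j(t)=z_j(t+T_j)$. For $t\ge-T_j$, Eq. (B1) and variation of constants give

$$
|\tilde z_j(t)|\le C\min(1,e^{\lambda_jt}),\qquad \tilde z_j(t)=\zeta_je^{\lambda_jt}r(\kappa_j)+O(\delta+e^{2\lambda_jt}).
$$

Fix a value of $\xi_j$ with $\zeta=\ell(\kappa_*)\cdot\xi_j\ne0$. Every limit point of $\tilde z_j$ solves Eq. (4) at $\kappa_*$ and behaves as $\zeta e^{\lambda_*t}r$ when $t\to-\infty$. It therefore equals $\psi_{\operatorname{sgn}\zeta}(t+\lambda_*^{-1}\ln|\zeta|)$. Because $c\le\lambda_i\le\lambda_j-c$, dominated convergence gives

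$$
\delta^{-\lambda_i/\lambda_j}\hat z_j=|\zeta|^{\lambda_i/\lambda_*}\int_{-\infty}^\infty e^{-\lambda_it}\psi_{\operatorname{sgn}\zeta}(t)\,dt+o(1),
$$

and the left-hand side is uniformly bounded. Averaging over the symmetric noise, we find

$$
\mathbb E\hat z_j=\delta^{\lambda_i/\lambda_j}\big[\gamma_i\,m(\lambda_i)+o(1)\big],
$$

uniformly over the fast nodes.

The independent terms $\epsilon A_{ij}\hat z_j$ are bounded by $w_j=C\epsilon A_{ij}\delta^{\lambda_i/\lambda_j}$. By (N3) and Eq. (D1), $w_j\le K^{-c}W_i$, so $\sum_jw_j^2\le CK^{-c}W_i^2$. Their sum is therefore within $o(W_i)$ of its mean w.h.p. Collecting Steps 1-4 gives

$$
Z_i=\delta\zeta_i+\gamma_iS(\kappa_i)W_i+o(\delta+W_i)\qquad\text{w.h.p.}\tag{D2}
$$

*Step 5: the sign.* For small fixed $y>0$,

$$
\Pr\big[\,|\delta\zeta_i+\gamma_iS(\kappa_i)W_i|\le y(\delta+W_i)\big]\le Cy.
$$

Indeed, the event is empty when $W_i/\delta$ exceeds a large constant. Otherwise the bound follows from the bounded density of $\zeta_i$.

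Outside this event, Eq. (D2) shows that w.h.p. $Z_i$ has the sign given in Eq. (12), and that $|Z_i|\ge y(\delta+W_i)/2$. Equations (C2), (C3) and (D1) give $\nu\le K^{-c}$ and $B\lesssim\delta+W_i$, so Lemma 2 applies. Letting $y\to0$ completes the proof. ∎

## Appendix E: Estimates for the configuration model

Let $\theta_0=1/(\beta-1)<1$, and let angle brackets denote averages over nodes. We have $\langle k\rangle\le C$ and $k_{\max}\le N^{\theta_0}\ln N$ w.h.p.

Condition on the degrees, and pair the stubs of node $i$ one at a time. At each step, at least $N/2$ partners are available. Given weights $g_j\in[0,1]$, the weight of the partner has conditional mean at most $2\langle kg\rangle$. Since $e^g\le1+2g$, the exponential of the total weight has mean at most $\exp(4k_i\langle kg\rangle)$. Allowing a factor of two for self-loops, Markov's inequality gives

$$
\sum_jA_{ij}g_j\le8k_i\langle kg\rangle+6\ln N\tag{E1}
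$$

with probability at least $1-N^{-3}$. Thus Eq. (E1) holds w.h.p. for all nodes and $O(N)$ choices of weights simultaneously.

*The case $2<\beta<3$.* For $g_j=\min(k_j/k,1)$, the expectation of $k_jg_j$ is at most $Ck^{2-\beta}$. By Markov's inequality, its average over nodes is w.h.p. at most $k^{2-\beta}\ln^2N$, simultaneously for all powers of two $k\le K$. Equation (E1) then gives (N1).

Taking $g$ to be the indicator of one node gives $A_{ij}\le8k_ik_j/N+6\ln N$. This implies (N3), because $k_{\max}/N$ and $K^{\beta-1}/N$ are both at most $K^{-c}$.

The number of nodes with $|\kappa_j-\kappa_*|\le1/\ln K$ is binomial, with a diverging mean of order $NK^{1-\beta}/\ln K$. These nodes hold at least $cNK^{2-\beta}/\ln K\gg K$ stubs w.h.p. Each of the first $\lfloor k_i/2\rfloor$ pairings of a hub hits them with conditional probability at least $cK^{2-\beta}/\ln K$. The Chernoff bound and a union bound give (N2).

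*The case $\beta>3$.* Choose $c_0>0$ with $(1-c_0)(\beta-2)>1$. We have $\langle k^2\rangle\le C$ w.h.p. Moreover, the nodes of degree above $K^{1-c_0}$ hold at most $NK^{-(1-c_0)(\beta-2)}\ln N$ stubs w.h.p.

Any $l\le n$ prescribed pairs of stubs are matched with probability at most $(2/N)^l$. The expected number of paths of length at most $n$ from a given hub to another such node is therefore at most

$$
C_nK^{1-(1-c_0)(\beta-2)}\ln N\to0.
$$

The expected number of self-loops at the hub is $O(K^2/N)$, which vanishes because $\theta<1/2$. Hence all but a vanishing fraction of the hubs satisfy the hypothesis of Result 2.

*Proof of Result 4.* The number of hubs with $\kappa_i$ in a given interval is binomial with diverging mean. Their empirical distribution thus converges to the density proportional to $\kappa^{-\beta}$ on the window.

Remove small neighborhoods of $\kappa_\pm$, of $\kappa_*$, of $\kappa_e^\pm$ when these are defined, and of the finitely many remaining zeros of $S$. This discards an arbitrarily small fraction of the hubs. Each remaining hub obeys the stated rule w.h.p., for one of three reasons:

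- If $\beta>3$, Result 2 applies.
- If $\beta<3$ and inequality (9) holds, Result 1 applies.
- If $\beta<3$ and inequality (9) is reversed, then $W_i/\delta\to\infty$ and Result 3 applies.

By Markov's inequality, the fraction of exceptions vanishes in probability. A frozen hub contributes one to the sum in Eq. (5). The other hubs contribute the independent fair signs $\operatorname{sgn}(\zeta_i\zeta_i')$, whose average tends to zero. The limit of $q_N$ is therefore the fraction of frozen hubs. This is zero in case (i), and is given by Eq. (15) in case (ii). ∎

*Proof of Result 5.* Apply Eq. (E1) with $g_j=k_j/k_{\max}$. Bounding the norm of $A^2$ by its largest row sum gives

$$
\|A\|^2\le\max_i\sum_jA_{ij}k_j\le k_{\max}\big(8\langle k^2\rangle+6\ln N\big).
$$

For $0<c<\min(1,\beta-2)$, we have $\langle k^2\rangle\le k_{\max}^{1-c}\langle k^{1+c}\rangle\le Ck_{\max}^{1-c}$ w.h.p. Hence $\|A\|\le N^{\theta_0-2c_1}$ w.h.p., for some $c_1>0$ that depends only on $\beta$.

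Put $d=N^{\theta_0-c_1}$. The expected number of pairs of nodes whose degrees exceed $\kappa_-K/2$ and differ by at most $d$ is at most

$$
CN^2d\,K^{1-2\beta}=CN^{-c_1+(2\beta-1)(\theta_0-\theta)}.
$$

Take $\theta$ close enough to $\theta_0$ that this exponent is negative. Then w.h.p. there are no such pairs, and $\|A\|\ll d\ll K$. By Weyl's inequality, the ordered eigenvalues of $-L$ lie within $\|A\|$ of the ordered degrees, so unstable eigenvectors exist.

Any unit eigenvector satisfies

$$
\sum_j(k_j+\Lambda)^2\phi_j^2=\|A\phi\|^2\le\|A\|^2.
$$

If it is unstable, at most one node has $|k_j+\Lambda|\le d/2$. The weight of $\phi$ on all other nodes is at most $4\|A\|^2/d^2\to0$. Hence $P(\phi)\to1$, uniformly over the unstable eigenvectors. ∎
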